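\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\K{{\mathbb K}}
\def\DD{{\mathcal D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title{Distinct distances on generic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on almost every algebraic hypersurface in $\R^D$, of degree large
in terms of $D$ and $\eps$, every set of $n$ points spans a superlinear number of
distinct distances, and $\Omega(n^{1-\eps})$ of them occur at a single point.
For surfaces in $\R^3$ the number of distances is $\Omega(n^{6/5-\eps})$.
Earlier bounds for varieties of dimension $d\ge2$ were sublinear, and on a
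$d$-flat there can be as few as $O(n^{2/d})$ distances.

On almost every complete intersection of large degree and of dimension $d\le D/2$,
we obtain $\Omega(n^{2-\eps})$ distinct distances, which is optimal up to $\eps$,
and a subset of $\Omega(n^{1/2-\eps})$ points with no repeated distance.
Neither exponent depends on $d$.

The proofs rest on one theorem, which limits the infinitesimal motions of a
configuration with many incidences.
\end{abstract}

\noindent {\bf AMS classification.} 52C10, 05D10, 12H05.

\section{Introduction}

We consider two questions about a set $P$ of $n$ points on an algebraic variety
in $\R^D$: how many distinct distances must $P$ span, and how large a subset
with no repeated distance must it contain? The known sets with few distances lie
on very special varieties, such as flats and circles. We show that a typical
variety behaves quite differently, in every dimension.

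\paragraph{Distinct distances on a variety.}
Erd\H os~\cite{Erd} observed that a grid of $n$ points in $\R^d$, $d\ge2$, spans
$O(n^{2/d})$ distinct distances. This is now known to be essentially the minimum.
Guth and Katz~\cite{GK} proved the lower bound $\Omega(n/\log n)$ in the plane.
Tidor, Yu, and Zakharov~\cite{TYZ} proved $n^{2/3-o(1)}$ in $\R^3$, and a preprint
of OpenAI~\cite{OA1} gives $\Omega(n^{2/d})$ for every $d\ge3$. A second
preprint~\cite{OA2} shows that in the plane some point of $P$ has $n^{1-o(1)}$
distinct distances to the others.

On a curve one can do better than linear. Charalambides~\cite{Char1} proved that
$n$ points on an irreducible constant-degree curve in $\R^D$ span $\Omega(n^{5/4})$
distances, unless the curve is an algebraic helix. The exponent was raised to $4/3$
by Pach and De Zeeuw~\cite{PdZ} for $D=2$, and by Raz~\cite{Raz} for all $D$.
Raz's proof uses the Elekes--Szab\'o theorem, and the sharper form of that theorem
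due to Solymosi and Zahl~\cite{SZ} gives the exponent $3/2$ in problems of this kind.

Much less is known for curved varieties of higher dimension. For constant-degree
surfaces in $\R^3$, Sharir and Solomon~\cite{SS} obtained $\Omega(n^{7/9-\eps})$
distances, and Mathialagan and Sheffer~\cite{MS} obtained $\Omega(n^{32/39-\eps})$
when the surface is not ruled. We know of no earlier example of a variety of
dimension at least two that forces even $\Omega(n)$ distances. Our results
concern the following varieties.

\begin{defi}\label{gendef}
Let $1\le c<D$. A {\it generic variety} of codimension $c$ and degree $r$ is the
common zero set $V\subset\R^D$ of $c$ real polynomials $g_1,\ldots,g_c$, each of
degree $r$, whose $c\binom{r+D}{D}$ coefficients are algebraically independent
over $\Q$. Its dimension is $d:=D-c$. For $c=1$ we call $V$ a {\it generic
hypersurface}.
\end{defi}

Lebesgue-almost every choice of the coefficients gives a generic variety. By the
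Lindemann--Weierstrass theorem, so does the explicit choice $\exp(\sqrt p)$, with
a different prime $p$ for each coefficient. Our first result is a superlinear
bound in every dimension.

\begin{theorem}\label{hyper}
For every $D\ge2$ and $\eps>0$ there exists $r_0$ with the following property.
Let $V\subset\R^D$ be a generic hypersurface of degree $r\ge r_0$, and let $P$ be
a set of $n$ points on $V$. Then\\
(a) some point of $P$ has $\Omega(n^{1-\eps})$ distinct distances to the points of $P$;\\
(b) the number of distinct distances spanned by $P$ is
$$
\Omega\left(n^{1+\frac1{D!-1}-\eps}\right).
$$
The constants of proportionality depend only on $V$ and $\eps$.
\end{theorem}

No assumption is made on the position of $P$ within $V$, so the theorem also holds
on generic varieties of every codimension. Part (a) is optimal up to $\eps$.
For $D=3$ the exponent in (b) is $6/5-\eps$. We prove Theorem~\ref{hyper} in
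Section~\ref{sec:hyper}.

\paragraph{Subsets with all-distinct distances.}
Every $n$ points on a line contain $\Omega(n^{1/2})$ points with no repeated
distance~\cite{KSS}, and this is tight. In the plane one can find
$\Omega(n^{1/3})$ such points, by work of Charalambides~\cite{Char2} and of Clemen,
F\"uhrer, and Roche-Newton~\cite{CFR}. On a $d$-dimensional constant-degree variety,
Conlon, Fox, Gasarch, Harris, Ulrich, and Zbarsky~\cite{CF} obtained
$\Omega(n^{1/(3d)})$ points, and Raz~\cite{Raz} obtained $\Omega(n^{4/(12d-3)})$.
Because of the grid, an exponent that is valid for all $d$-dimensional varieties
cannot exceed $1/d$.

Our second result shows that, on a generic variety of large enough codimension,
this loss with the dimension disappears and the number of distances is nearly
as large as possible.

\begin{theorem}\label{main}
For every $D\ge2$ and $\eps>0$ there exists $r_0$ with the following property.
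Let $V\subset\R^D$ be a generic variety of dimension $d\le D/2$ and degree
$r\ge r_0$, and let $P$ be a set of $n$ points on $V$. Then
\begin{equation}\label{energy}
\big|\{(x,x',y,y')\in P^4\mid \|x-y\|=\|x'-y'\|\}\big|=O(n^{2+\eps}).
\end{equation}
Consequently, $P$ spans $\Omega(n^{2-\eps})$ distinct distances, and has a subset
$S$ of size $\Omega(n^{1/2-\eps})$ that spans $\binom{|S|}2$ distinct distances.
The constants of proportionality depend only on $V$ and $\eps$.
\end{theorem}

We prove Theorem~\ref{main} in Section~\ref{sec:subsets}. There we also show that
\eqref{energy} fails on every nonempty generic variety with $d\ge D/2+2$.

\paragraph{The common tool.}
A derivation of the field $\R$, applied to the coordinates of the points of $P$,
acts as an infinitesimal motion that preserves every equality between distances.
A generic variety supplies many such motions: by differentiating with respect to
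its coefficients, we can make the normal displacement any prescribed monomial of
degree at most $r$. Theorem~\ref{core} says that this is incompatible with having
many incidences. In an incidence graph with polynomially large degrees, only
boundedly many of the motions are independent, in a suitable sense, along the
directions that the incidence equations control. Each application then comes down
to a count of dimensions, which shows that some normal direction is controlled.

Several ingredients come from earlier work. Matou\v sek~\cite{Mat} and Alon,
Buci\'c, and Sauermann~\cite{ABS} showed, by a different method, that distance
problems have nearly extreme answers for typical norms. Differentiating with
respect to the coefficients of a generic hypersurface is the idea behind the
variational method of Clemens~\cite{Cle}. Infinitesimal motions are played against
combinatorial richness in~\cite{Char1} and by Dvir, Garg, Oliveira, and
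Solymosi~\cite{DGOS}. We read equal distances as incidences between tuples of
points as in Sharir, Sheffer, and Solymosi~\cite{SSS}, iterate constant-degree
partitions as in Solymosi and Tao~\cite{ST}, and pass to an ultrapower as in the
treatment of the Elekes--Szab\'o theorem by Hrushovski~\cite{Hru} and by Bays and
Breuillard~\cite{BB}.

The method needs transcendental coefficients, and says nothing about varieties
defined over the algebraic numbers. We also do not expect the exponent in
Theorem~\ref{hyper}(b) to be sharp for $D\ge3$.

\section{Preliminary results}\label{sec:pre}

A {\it flat} is an affine subspace, and $\vec H$ denotes the linear subspace
parallel to a flat $H$. A flat is {\it defined over} a field $F$ if it is given by
linear equations with coefficients in $F$. Derivations and automorphisms act on
vectors coordinatewise. In the proofs we count $0$ as a distance, and we assume,
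as we may, that $\eps<1$.

\subsection{A partition into algebraically small pieces}

The {\it cells} of a polynomial $h$ on $\R^k$ are the connected components of
$\{h\ne0\}$. We use two standard facts. The first is usually stated for sets, but
its ham-sandwich proof is unaffected by multiplicities.

\begin{theorem}[Guth and Katz~\cite{GK}; Warren~\cite{War}]\label{GKW}
For every finite multiset $X\subset\R^k$ and every integer $e\ge1$, there is a nonzero
polynomial of degree at most $e$, each of whose cells contains at most $C_1|X|e^{-k}$
points of $X$. A flat of dimension at most $m$ meets at most $C_2e^m$ of these cells.
Here $C_1$ depends only on $k$, and $C_2$ only on $m$.
\end{theorem}

\begin{lemma}\label{part}
Let $m,k,l$ be positive integers, and let $\theta>m/k$. There is a constant $C$
such that every finite set $X\subset\R^l$ has a partition with the following properties.\\
(a) For each part and any $k$ of the $l$ coordinates, some nonzero polynomial of
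degree at most $C$ in these $k$ coordinates vanishes on the part.\\
(b) Every flat of dimension at most $m$ meets at most $C|X|^\theta$ parts.
\end{lemma}

\begin{proof}
Since $k\theta>m$, we can fix $e$ so that $C_1e^{-k}<1$ and
$2C_2e^m(C_1e^{-k})^\theta\le1$. We claim that every finite multiset $Y\subset\R^k$
can be divided into parts, each lying in the zero set of a nonzero polynomial of
degree at most $e$, so that
\begin{equation}\label{weighted}
\sum_{\text{parts $Y'$ that meet $H$}}|Y'|^\theta\le2|Y|^\theta
\end{equation}
for every flat $H$ of dimension at most $m$. Apply Theorem~\ref{GKW} to $Y$. Take the
points on the zero set as one part, and divide the points of each cell by induction
on the size. The sum in \eqref{weighted} is then at most
$$
|Y|^\theta+C_2e^m\cdot2\left(C_1|Y|e^{-k}\right)^\theta\le2|Y|^\theta,
$$
as claimed.

Now start with $X$ as a single part, and go through the $\binom lk$ sets of $k$
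coordinates. For each set, refine every current part by applying the claim to its
projection to these coordinates, regarded as a multiset. The projection of a flat
is a flat of no larger dimension, so each round at most doubles the sum of
$|X'|^\theta$ over the parts $X'$ that meet a given flat of dimension at most $m$.
At the end this sum is at most $2^{\binom lk}|X|^\theta$.
\end{proof}

The important point is that the exponent $\theta$ does not depend on $l$.

\subsection{A lemma on derivations}

Recall that, in characteristic zero, the elements of a field $\K$ that are
annihilated by all derivations of $\K$ over a subfield $F$ are exactly those
algebraic over $F$.

\begin{lemma}\label{alg}
Let $F_0\subset F_1\cap F_2$ be subfields of a field $\K$ of characteristic zero,
with $F_1$ algebraically closed in $\K$. Let $m_1,m_2\le m$, $\alpha\in\K^{m_1}$,
and $\beta\in\K^{m_2}$. For each $\iota$ in a finite index set, let
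$u_\iota\in F_1^{m_1}$ and $v_\iota\in F_2^{m_2}$ satisfy
$$
s_\iota:=\alpha\cdot u_\iota=\beta\cdot v_\iota .
$$
Assume that the field $L$ generated over $F_0$ by the coordinates of $\beta$ and
all the $s_\iota$ has transcendence degree at most $k$ over $F_0$. Let $\Lambda$ be the
smallest linear subspace of $\K^{m_1}$ that is defined over $F_1$ and contains
$\alpha$. Then, for every $\lambda\in\Lambda$, the elements $\lambda\cdot u_\iota$
span a vector space of dimension at most $m\binom{mk+m}{m}$ over $F_2$.
\end{lemma}

\begin{proof}
A linear subspace has a unique basis in reduced row echelon form. An automorphism
that preserves the subspace therefore fixes this basis. A derivation that preserves the
subspace annihilates this basis, because the derivative of a basis vector lies in
the subspace and vanishes in all pivot positions.

\smallskip
\noindent{\it Step 1: moving the $v_\iota$ into a small field.}
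Renumber so that $\beta_1,\ldots,\beta_h$ form a basis of the $F_2$-span of the
coordinates of $\beta$. Then
\begin{equation}\label{expand}
s_\iota=\sum_{i=1}^h\beta_iv'_{\iota i},\qquad v'_{\iota i}\in F_2 .
\end{equation}
Let $\sigma$ range over the automorphisms of an algebraic closure $\overline\K$ that
fix $F_2$ pointwise; their common fixed field is $F_2$. The $\overline\K$-span of the
vectors $\sigma(\beta_1,\ldots,\beta_h)$ is preserved by every $\sigma$, so it is
defined over $F_2$. As $\beta_1,\ldots,\beta_h$ are linearly independent over $F_2$,
this span is the whole space. Hence there are $\sigma_1,\ldots,\sigma_h$ for which the
matrix $(\sigma_j\beta_i)$ is invertible. Applying them to \eqref{expand} and solving,
we see that every $v'_{\iota i}$ lies in the compositum of
$\sigma_1L,\ldots,\sigma_hL$. Thus the field $F'\subset F_2$ generated over $F_0$ by
the $v'_{\iota i}$ has transcendence degree at most $mk$ over $F_0$.

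\smallskip
\noindent{\it Step 2: a Wronskian argument.}
By an {\it operator of order at most $j$} we mean a $\K$-linear combination of
compositions of at most $j$ derivations of $\K$ over $F_1$. Let $U_j$ be the space
of all vectors $\mathcal L\alpha$, with $\mathcal L$ of order at most $j$. These spaces
increase with $j$, so $U_j=U_{j+1}$ for some $j\le m$. This $U_j$ is preserved by all
derivations over $F_1$, so it is defined over $F_1$, and therefore contains $\Lambda$.
Hence $\lambda=\mathcal L\alpha$ for some $\mathcal L$ of order at most $m$. Since
$\mathcal L$ is $F_1$-linear,
\begin{equation}\label{oper}
\lambda\cdot u_\iota=\mathcal L(\alpha\cdot u_\iota)
=\sum_{i=1}^h\mathcal L(\beta_iv'_{\iota i}).
\end{equation}

\smallskip
\noindent{\it Step 3: counting terms.}
Let $z_1,\ldots,z_{k'}$, with $k'\le mk$, be a transcendence basis of $F'$ over $F_0$.
The partial derivatives $\partial/\partial z_j$ extend to commuting derivations
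$F'\to F'$, and every derivation $\xi$ of $\K$ over $F_0$ satisfies
$\xi v=\sum_j\xi(z_j)\,\partial v/\partial z_j$ for $v\in F'$. By this and the
Leibniz rule,
$$
\mathcal L(\beta_iv)=\sum_{|I|\le m}\gamma_{i,I}\,\frac{\partial^{|I|}v}{\partial z^I}
\qquad\text{for all }v\in F',
$$
where $I$ ranges over multi-indices and the $\gamma_{i,I}\in\K$ do not depend on $v$.
All the partial derivatives lie in $F'\subset F_2$. So, by \eqref{oper}, every
$\lambda\cdot u_\iota$ lies in the $F_2$-span of the $\gamma_{i,I}$, and there are at
most $m\binom{mk+m}{m}$ of these.
\end{proof}

\subsection{Infinitesimal motions of incidence graphs}

Fix a nonprincipal ultrafilter on the positive integers. A statement holds for
{\it almost all} $\nu$ if it holds on a set in the ultrafilter. From now on $\K$ is
the corresponding ultrapower of $\R$: the real closed field of real sequences, where
two sequences are identified if they agree for almost all $\nu$. We call the class of
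a sequence its {\it limit}. Every flat $H\subset\K^m$ is the limit of flats
$H_\nu\subset\R^m$ of the same dimension, and any two such sequences of flats agree
for almost all $\nu$. Functions on $\R^m$ extend to $\K^m$ termwise. In particular,
derivations of $\R$ extend to derivations of $\K$.

Let $\DD$ be a finite set of derivations of $\R$. Call a subfield $F\subset\K$
{\it closed} if it is algebraically closed in $\K$ and $\partial F\subset F$ for all
$\partial\in\DD$. For $\lambda,z\in\K^m$ put
$$
\rk_F(\lambda,z):=\dim_F\ \mathrm{span}_F\{\lambda\cdot\partial z\mid\partial\in\DD\}.
$$
This counts the independent motions of $z$ in the direction $\lambda$. Note that
$\rk_F(\lambda+\lambda',z)\le\rk_F(\lambda,z)+\rk_F(\lambda',z)$.

\begin{theorem}\label{core}
For every $m\ge1$ and $0<\eta<1$ there exists $R=R(m,\eta)$, independent of $\DD$,
with the following property. Let $m_1,m_2\le m$, and let $\mathcal E$ be a set of at
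most $m$ polynomials on $\R^{m_1}\times\R^{m_2}$, of degree at most two and with
rational coefficients. For $\nu=1,2,\ldots$, let $A_\nu\subset\R^{m_1}$ and
$B_\nu\subset\R^{m_2}$ be finite, and let $G_\nu\subset A_\nu\times B_\nu$ be a
bipartite graph whose edges are common zeros of $\mathcal E$, with $|G_\nu|\to\infty$.
Let $b$ be a finite tuple of elements of $\K$.

Then there are edges $(p_\nu,q_\nu)\in G_\nu$, with limit $(p,q)$, and closed fields
$F_p$ and $F_q$, containing the coordinates of $(b,p)$ and of $(b,q)$ respectively,
such that the following hold.\\
(i) If a flat $H$ through $q$ is defined over $F_p$, then $H_\nu$ contains at least
$|G_\nu|^{1-\eta}/|A_\nu|$ neighbors of $p_\nu$, for almost all $\nu$.
If a flat $H$ through $p$ is defined over $F_q$, then $H_\nu$ contains at least
$|G_\nu|^{1-\eta}/|B_\nu|$ neighbors of $q_\nu$, for almost all $\nu$.\\
(ii) Let $\Lambda$ be the smallest linear subspace of $\K^{m_1}$ that is defined over
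$F_p$ and contains $\nabla_p\Phi(p,q)$ for every $\Phi\in\mathcal E$. Then
$\rk_{F_q}(\lambda,p)\le R$ for every $\lambda\in\Lambda$.
\end{theorem}

\begin{proof}
Let $(p,q)$ be an edge of $G_\nu$, and let $\Phi\in\mathcal E$ and $\partial\in\DD$.
Applying $\partial$ to $\Phi(p,q)=0$ gives
\begin{equation}\label{flex}
s_{\Phi,\partial}:=\nabla_p\Phi(p,q)\cdot\partial p=-\nabla_q\Phi(p,q)\cdot\partial q .
\end{equation}
Map the edge to the point $w=(p,q,(s_{\Phi,\partial})_{\Phi,\partial})$. The gradients
of $\Phi$ are affine functions of $(p,q)$. By the first expression in \eqref{flex}, the
edges at a fixed vertex $p$ are mapped into a flat of dimension at most $m$. By the
second expression, so are the edges at a fixed vertex $q$.

Write $N:=|G_\nu|$, and apply Lemma~\ref{part} to the $N$ points $w$, with
$\theta=\eta/2$ and $k=\lfloor2m/\eta\rfloor+1$. This partitions $G_\nu$ so that the
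edges at any vertex belong to at most $CN^{\eta/2}$ parts, with $C$ independent of
$\nu$. Write $b$ as the limit of real tuples $b_\nu$. Give each edge a {\it label} $a$,
which consists of $b_\nu$ and of the coefficients of the polynomials that
Lemma~\ref{part}(a) provides for its part. Labels are real tuples of a fixed length,
and each vertex sees at most $CN^{\eta/2}$ different labels.

Let $\mathcal T$ be the smallest set of real functions of $(a,p)$ that contains the
coordinate functions, and is closed under applying the members of $\DD$ and the
functions $\R^l\to\R$ that are semialgebraic over $\Q$. This set is countable.
A {\it rule} is a finite system of linear equations in $q$ with coefficients in
$\mathcal T$. It assigns to each $(a,p)$ a flat, possibly empty. Call an edge $(p,q)$
with label $a$ {\it bad} for the rule if this flat contains $q$, but contains fewer than
$N^{1-\eta}/|A_\nu|$ neighbors of $p$. At most $C|A_\nu|N^{\eta/2}$ pairs $(a,p)$ occur,
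so at most $CN^{1-\eta/2}$ edges are bad for a given rule. Define rules and bad edges
in the same way with the two sides exchanged, and list all the rules of both kinds in
one sequence. Choose $(p_\nu,q_\nu)$ to be an edge that is bad for none of the first
$\lfloor N^{\eta/2}/(2C)\rfloor$ rules, and let $a_\nu$ be its label.

From here on $(a,p,q)$ denotes the limit of $(a_\nu,p_\nu,q_\nu)$. Put
$F_p:=\{\tau(a,p)\mid\tau\in\mathcal T\}$, and define $F_q$ symmetrically. The field
operations are semialgebraic, and so is the $j$th real root of a polynomial as a
function of its coefficients (with the value $0$ where undefined). Hence $F_p$ and
$F_q$ are closed fields. A flat defined over $F_p$ or over $F_q$ is given by a rule, and
$(p_\nu,q_\nu)$ is not bad for this rule when $\nu$ is large. This proves (i).

For (ii), put $F_0:=\Q(a)\subset F_p\cap F_q$. By Lemma~\ref{part}(a), any $k$
coordinates of the limit point $w$ are algebraically dependent over $F_0$, so the
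coordinates of $w$ generate a field of transcendence degree less than $k$ over $F_0$.
The identities \eqref{flex} hold in $\K$, and $\partial p$ and $\partial q$ have
coordinates in $F_p$ and $F_q$, respectively. For each $\Phi\in\mathcal E$ we can thus
apply Lemma~\ref{alg}, with $F_1=F_p$, $F_2=F_q$, $\alpha=\nabla_p\Phi$,
$\beta=-\nabla_q\Phi$, $u_\partial=\partial p$, and $v_\partial=\partial q$. The space
$\Lambda$ is the sum of the at most $m$ spaces that arise in these applications.
So (ii) holds with $R=m^2\binom{mk+m}{m}$.
\end{proof}

\subsection{Motions of points on a generic variety}

Let $V$ be as in Definition~\ref{gendef}; we write $V$ also for the zero set of the
same polynomials in $\K^D$. Extend their coefficients to a transcendence basis of $\R$
over $\Q$. For $1\le l\le c$ and a monomial $\phi$ of degree at most $r$, differentiation
with respect to the coefficient of $\phi$ in $g_l$ extends to a derivation
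$\partial_{l,\phi}$ of $\R$. From now on $\DD$ is the set of these derivations.
Applying them to the equations of $V$, we get, for every $x\in V$,
\begin{equation}\label{normal}
\nabla g_l(x)\cdot\partial_{l,\phi}x=-\phi(x),\qquad
\nabla g_{l'}(x)\cdot\partial_{l,\phi}x=0\quad\text{for }l'\ne l .
\end{equation}
Let $z=(x_1,\ldots,x_j,t)$, where $x_i\in V$ and $t$ is a possibly empty tuple of further
coordinates. For $\mu=(\mu_{il})\in\K^{jc}$ define the normal vector
$$
N_z(\mu):=\Big(\sum_{l=1}^c\mu_{1l}\nabla g_l(x_1),\ \ldots,\
\sum_{l=1}^c\mu_{jl}\nabla g_l(x_j),\ 0\Big).
$$
The next lemma says that there are few motions normal to a flat, and many normal to $V$.

\begin{lemma}\label{ranks}
Let $F$ be a closed field.\\
(a) If $z\in\K^m$ lies on a flat $H$ defined over $F$, and $\lambda\perp\vec H$, then
$\rk_F(\lambda,z)\le m(m+1)$.\\
(b) If $z=(x_1,\ldots,x_j,t)$, where the $x_i$ are distinct points of $V\setminus F^D$,
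and $\mu\ne0$, then $\rk_F(N_z(\mu),z)\ge r/j-1$.
\end{lemma}

\begin{proof}
(a) The flat $H$ is given by at most $m$ equations $u_i\cdot z=v_i$ over $F$, and
$\lambda$ is a $\K$-linear combination of the $u_i$. For each $i$, the elements
$u_i\cdot\partial z=\partial v_i-(\partial u_i)\cdot z$ lie in the $F$-span of
$1,z_1,\ldots,z_m$.

(b) By symmetry, assume that $\mu_{1l}\ne0$ for some $l$. Choose a linear form $\ell$
with rational coefficients such that the values $\zeta_i:=\ell(x_i)$ satisfy
$\zeta_1\notin F$ and $\zeta_i\ne\zeta_1$ for $i>1$. This is possible, since each
condition excludes a proper subspace of $\Q^D$. For $h\in F[Z]$ of degree at most $r$,
put $T(h):=\sum_i\mu_{il}h(\zeta_i)$. By \eqref{normal},
$$
N_z(\mu)\cdot\partial_{l,\phi}z=-\sum_{i=1}^j\mu_{il}\,\phi(x_i),
$$
so the $F$-linear map $T$ has rank at most $\rho:=\rk_F(N_z(\mu),z)$.

The map $h\mapsto\big(T(h),T(Zh),\ldots,T(Z^{j-1}h)\big)$ is injective on polynomials of
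degree at most $r-j+1$. Indeed, suppose that all these values vanish. Combining them
with the coefficients of $\prod_{i>1}(Z-\zeta_i)$ gives
$\mu_{1l}h(\zeta_1)\prod_{i>1}(\zeta_1-\zeta_i)=0$. Thus $h(\zeta_1)=0$, and $h=0$
because $\zeta_1$ is transcendental over $F$. It follows that $r-j+2\le j\rho$.
\end{proof}

We will always apply Theorem~\ref{core} with $m=D^2$, with the coefficients of
$g_1,\ldots,g_c$ included in $b$, and with $\eta$ depending only on $D$ and $\eps$.
Since $R$ does not depend on $\DD$, we may choose $r_0$ so that every $r\ge r_0$ satisfies
\begin{equation}\label{larger}
r/D-1>R(m,\eta)+m(m+1).
\end{equation}
The derivations enter the rest of the paper only through the following two inequalities.

\begin{corollary}\label{dims}
Assume \eqref{larger}, and let $1\le j\le D$.\\
(a) Let $F$ be a closed field that contains the coefficients of $g_1,\ldots,g_c$, and let
$y_1,\ldots,y_j$ be distinct points of $V\setminus F^D$. Then every flat $H$ through
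$(y_1,\ldots,y_j)$ that is defined over $F$ satisfies
$$
\dim H>jc .
$$
(b) In Theorem~\ref{core}, suppose that $p=(x_1,\ldots,x_j,t)$, where the $x_i$ are
distinct points of $V\setminus F_q^D$. Let $H$ be a flat through $p$, defined over $F_q$,
with $\Lambda\subset\vec H$. Then
$$
\dim\Lambda\le\dim H-jc .
$$
\end{corollary}

\begin{proof}
(a) Put $z=(y_1,\ldots,y_j)$, and take a derivation $\xi$ of $\K$ over $F$ with
$\xi z\ne0$. Applying $\xi$ to the equations of $H$ and of $V$ shows that
$\xi z\in\vec H$, and that $N_z(\mu)\cdot\xi z=0$ for all $\mu$. So the linear functionals
that the vectors $N_z(\mu)$ induce on $\vec H$ form a space of dimension at most
$\dim H-1$. If $\dim H\le jc$, then $N_z(\mu)\perp\vec H$ for some $\mu\ne0$. The two
parts of Lemma~\ref{ranks} then contradict \eqref{larger}.

(b) Since $\K$ is ordered, $\vec H\cap\vec H^\perp=0$, and so $\Lambda+\vec H^\perp$ has
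codimension $\dim H-\dim\Lambda$. If this is less than $jc$, then
$N_p(\mu)\in\Lambda+\vec H^\perp$ for some $\mu\ne0$. By Theorem~\ref{core}(ii) and
Lemma~\ref{ranks}(a), $\rk_{F_q}(N_p(\mu),p)\le R+m(m+1)$. This contradicts
Lemma~\ref{ranks}(b) and \eqref{larger}.
\end{proof}

Part (a), with $F=\R$ and $j=1$, shows that $V$ contains no line, since a real line
has points in $\K^D\setminus\R^D$. Hence every line meets $V$ in at most $r$ points.

\section{Distinct distances spanned by point sets on a generic hypersurface}\label{sec:hyper}

In this section $V$ is a generic hypersurface, so $c=1$. Here and in
Section~\ref{sec:subsets} we argue by contradiction. We apply Theorem~\ref{core} to a
sequence of counterexamples whose sizes tend to infinity, omit the index $\nu$, and use
the same letter for a sequence of points or flats and for its limit.

\subsection{Distances from a single point}

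\begin{lemma}\label{light}
Let $0<\delta<1$, and let $r$ be large in terms of $D$ and $\delta$. Let $X\subset V$ be a
finite set, sufficiently large in terms of $V$ and $\delta$. Suppose that $X$ lies in a
flat $E$, and that every proper subflat of $E$ contains at most $|X|^{1-\delta}$ points of
$X$. Then, for all but at most $|X|^2/4$ pairs $(x,y)\in X^2$, the sphere with center $x$
through $y$ contains at most $|X|^\delta$ points of $X$.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples. For each exceptional pair $(x,y)$, put
$t=\|x-y\|^2$, and join $p=y$ to $q=(x,t)$. Let $G$ be the resulting graph, let $A=X$,
and let $B$ be the set of pairs $(x,t)$ that occur. Then
$$
|X|^2/4\le|G|\le|X|^2\qquad\text{and}\qquad|B|\le|G|\,|X|^{-\delta}.
$$
Apply Theorem~\ref{core} with the polynomial $\|x-y\|^2-t$ and with $\eta=\delta/4$,
including in $b$ the coefficients of equations for $E$. The two thresholds in (i) satisfy
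$$
|G|^{1-\eta}/|A|\ge\tfrac14|X|^{1-\delta/2}\qquad\text{and}\qquad
|G|^{1-\eta}/|B|\ge|X|^{\delta/2}.
$$
The flat $\{y\}$ contains only one neighbor of $q$, so $y\notin F_q^D$.

The space $\Lambda$ is the smallest linear subspace over $F_p$ that contains $y-x$.
Thus $\Lambda\subset\vec E$, and $E':=y+\Lambda$ is a subflat of $E$ through $x$, defined
over $F_p$. If $E'\ne E$, then the flat $E'\times\K$ through $q$ contains at most
$|X|^{1-\delta}$ neighbors of $p$, contrary to (i). Hence $\Lambda=\vec E$. This
contradicts Corollary~\ref{dims}(b), applied with $j=1$ and $H=E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}(a)]
Put $\delta=\eps/(D+1)$, and assume that $n$ is large. Let $k$ be the least integer such
that some $k$-flat $E$ contains at least $n^{1-(D-k)\delta}$ points of $P$, so that
$1\le k\le D$. Put $X=P\cap E$. By the minimality of $k$, every proper subflat of $E$
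contains at most $n^{-\delta}|X|\le|X|^{1-\delta}$ points of $X$. By Lemma~\ref{light},
there is a point $x\in X$ such that at least $\frac34|X|$ points of $X$ lie on spheres
about $x$ that have at most $|X|^\delta$ points of $X$ each. The number of these spheres
is at least $\frac34|X|^{1-\delta}\ge\frac34n^{1-\eps}$.
\end{proof}

\subsection{Proof of Theorem~\ref{hyper}(b)}

Put $\kappa:=1/(D!-1)$, and
$$
a_k:=1+\kappa-\kappa\,\frac{D!}{k!},\qquad k=1,\ldots,D .
$$
Then $a_1=0$, $a_D=1$, and, for $2\le k\le D$,
\begin{equation}\label{exps}
ka_k-(k-1)(1+\kappa)=a_{k-1},\qquad a_k-a_{k-1}\ge\kappa,\qquad 2a_k\ge1+\kappa .
\end{equation}
Suppose that there are arbitrarily large sets $P\subset V$ that span
$\Delta\le n^{1+\kappa-\eps}$ distinct distances.

\paragraph{Choosing a flat.}
Let $k\ge2$ be the least integer such that some $k$-flat $E$ contains at least $n^{a_k}$
points of $P$. Passing to a subsequence, we may assume that $k$ is fixed. Put
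$X=P\cap E$. Every proper subflat of $E$ contains at most $rn^{a_{k-1}}$ points of $X$.
For $k>2$ this follows from the minimality of $k$, and for $k=2$ from the fact that a
line meets $V$ in at most $r$ points.

Put $\delta:=\min\{\kappa/2,\eps/(4D)\}$. By \eqref{exps},
$rn^{a_{k-1}}\le|X|^{1-\delta}$ for large $n$, so Lemma~\ref{light} applies. Call
$(x,y)\in X^2$ {\it light} if the sphere about $x$ through $y$ and the sphere about $y$
through $x$ each contain at most $n^\delta$ points of $X$. There are at least $|X|^2/2$
light pairs.

\paragraph{The graph.}
Let $A=B=X^k$. Join $p=(x_1,\ldots,x_k)$ to $q=(y_1,\ldots,y_k)$ if the $x_i$ are
distinct, the $y_i$ are distinct, all the pairs $(x_i,y_i)$ are light, and
\begin{equation}\label{equal}
\|x_1-y_1\|^2-\|x_i-y_i\|^2=0,\qquad i=2,\ldots,k .
\end{equation}
A light pair shares its first point or its second point with at most $2n^\delta$ light
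pairs of the same length. Choosing the pairs one at a time, we see that a distance
realized by $u$ light pairs gives at least $\max\{u-2Dn^\delta,0\}^k$ edges. The average
of $u$ over the $\Delta$ distances is at least $|X|^2/(2\Delta)$, which is at least
$n^\eps/2$ by \eqref{exps}. By convexity, the graph $G$ has
$\Omega(|X|^{2k}/\Delta^{k-1})$ edges. Using \eqref{exps} again,
$$
\frac{|G|}{|X|^k}=\Omega\left(n^{ka_k-(k-1)(1+\kappa-\eps)}\right)
=\Omega\left(n^{a_{k-1}+\eps}\right).
$$
Apply Theorem~\ref{core} with the polynomials in \eqref{equal} and with
$\eta=\eps/(4D)$, including in $b$ the coefficients of equations for $E$. Since
$|G|\le n^{2D}$, both thresholds in (i) are $\Omega(n^{a_{k-1}+\eps/2})$.

On the other hand, fix a vertex $p$, an index $i$, and a proper subflat $E'$ of $E$.
The number of neighbors of $p$ with $y_i\in E'$ is at most
$$
rn^{a_{k-1}}\cdot n^{(k-1)\delta}\le rn^{a_{k-1}+\eps/4},
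$$
because $y_i$ determines the common distance and the other $k-1$ pairs are light.
By (i), in the limit no $y_i$ lies on a proper subflat of $E$ that is defined over $F_p$.
In particular $y_i\notin F_p^D$ and, symmetrically, $x_i\notin F_q^D$.

\paragraph{Counting dimensions.}
The gradients with respect to $p$ of the polynomials in \eqref{equal} lie in
$\vec E^{\,k}$, so $\Lambda\subset\vec E^{\,k}$. Let $W$ be the orthogonal complement of
$\Lambda$ in $\vec E^{\,k}$. It is defined over $F_p$, and Corollary~\ref{dims}(b), with
$j=k$ and $H=E^k$, gives $\dim W\ge k$. Being orthogonal to the gradients, every
$(w_1,\ldots,w_k)\in W$ satisfies
\begin{equation}\label{rel}
w_1\cdot(x_1-y_1)=w_2\cdot(x_2-y_2)=\cdots=w_k\cdot(x_k-y_k).
\end{equation}

Each of the $k$ projections $W\to\vec E$ is injective. Indeed, its kernel is defined over
$F_p$, so it is spanned by vectors with coordinates in $F_p$. For such a vector all the
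terms in \eqref{rel} vanish. If some $w_i$ were nonzero, the equation
$w_i\cdot(x_i-y_i)=0$ would place $y_i$ on a proper subflat of $E$ defined over $F_p$,
which we have excluded.

Since $\dim W\ge k=\dim\vec E$, all the projections are also surjective. Regard
\eqref{rel}, for all vectors in $W$, as a system of linear equations in
$(y_1,\ldots,y_k)\in E^k$. It defines a flat $H$ through $q$ over $F_p$. By
surjectivity, a point of $H$ is determined by its first component, so $\dim H\le k$.
This contradicts Corollary~\ref{dims}(a), applied with $j=k$ and $F=F_p$, and
Theorem~\ref{hyper} is proved. \hfill\qed

\section{Distinct distance subsets}\label{sec:subsets}

In this section $V$ is a generic variety with $d\le c$, and $P$ is a set of $n$ points
on $V$.

\subsection{Spheres with many points}

For these varieties Lemma~\ref{light} has a much stronger form.

\begin{lemma}\label{spheres}
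Let $0<\delta<1$, and let $r$ be large in terms of $D$ and $\delta$. Then there are
$O(n^{1+\delta})$ pairs $(x,y)\in P^2$ for which the sphere with center $x$ through $y$
contains more than $n^\delta$ points of $P$. In particular, every distance is realized by
$O(n^{1+\delta})$ pairs.
\end{lemma}

\begin{proof}
Suppose that arbitrarily large sets $P$ have more than $n^{1+\delta}$ such pairs. For each
of these pairs, join $p=(x,t)$ to $q=y$, where $t=\|x-y\|^2$. Let $A$ be the set of pairs
$(x,t)$ that occur, and let $B=P$. The graph $G$ satisfies
$|G|\ge n^\delta\max\{|A|,|B|\}$ and $|G|\le n^2$. Apply Theorem~\ref{core} with the
polynomial $\|x-y\|^2-t$ and with $\eta=\delta/4$. Both thresholds in (i) are at least
$n^{\delta/2}$. The flat $\{y\}$ contains one neighbor of $p$, and the flat
$\{x\}\times\K$ contains one neighbor of $q$. Hence $y\notin F_p^D$ and $x\notin F_q^D$.

Corollary~\ref{dims}(b), with $j=1$ and $H=\K^{D+1}$, gives $\dim\Lambda\le d+1$. The
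space $\Lambda$ contains the gradient $(2(x-y),-1)$. Therefore
$$
\{z\in\K^D\mid(2(x-z),-1)\in\Lambda\}
$$
is a flat through $y$, defined over $F_p$, of dimension $\dim\Lambda-1\le d\le c$. This
contradicts Corollary~\ref{dims}(a).

For the last assertion, note that a given distance is realized by at most
$n\cdot n^\delta$ of the remaining pairs.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Put $\delta=\eps/2$. Call $(x,y)\in P^2$ {\it light} if the sphere about $x$ through $y$
and the sphere about $y$ through $x$ each contain at most $n^\delta$ points of $P$.
Consider the quadruples counted in \eqref{energy}. By the two assertions of
Lemma~\ref{spheres}, there are $O(n^{2+2\delta})$ quadruples in which $(x,y)$ or $(x',y')$
is not light. Among the others, at most $2n^{2+\delta}$ have $x=x'$ or $y=y'$. The
remaining quadruples form a graph $G$, with $A=B=P^2$, in which $p=(x,x')$ is joined to
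$q=(y,y')$.

Suppose that $|G|>n^{2+2\delta}$ for arbitrarily large sets $P$. Apply Theorem~\ref{core}
with the polynomial $\|x-y\|^2-\|x'-y'\|^2$ and with $\eta=\delta/8$. Since $|G|\le n^4$,
both thresholds in (i) are at least $n^{3\delta/2}$. As the pairs are light, a vertex $p$
has at most $n^\delta$ neighbors with a given $y$, and at most $n^\delta$ with a given $y'$.
So, in the limit, $y,y'\notin F_p^D$. Symmetrically, $x,x'\notin F_q^D$.

Corollary~\ref{dims}(b), with $j=2$ and $H=\K^{2D}$, gives $\dim\Lambda\le2d$. Since
$(x-y,\,y'-x')\in\Lambda$, the set
$$
\{(z,z')\in\K^{2D}\mid(x-z,\,z'-x')\in\Lambda\}
$$
is a flat through $q$, defined over $F_p$, of dimension at most $2d\le2c$. This contradicts
Corollary~\ref{dims}(a), and proves \eqref{energy}.

By the Cauchy--Schwarz inequality, the number of distinct distances spanned by $P$ is at
least $n^4/O(n^{2+\eps})=\Omega(n^{2-\eps})$.

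To find $S$ we use random deletion, as in~\cite{Char2,Raz}. Select each point of $P$
independently with probability $\pi=n^{-1/2-\eps}$. Two different segments of equal length
have three or four endpoints, and by \eqref{energy} there are $O(n^{2+\eps})$ such pairs
of segments. Whenever all the endpoints of such a pair are selected, delete one of them.
The set $S$ that remains has no repeated distance, and its expected size is at least
$$
\pi n-O(\pi^3n^{2+\eps})=n^{1/2-\eps}-O(n^{1/2-2\eps})=\Omega(n^{1/2-\eps}).
$$
This proves Theorem~\ref{main}. \hfill\qed

\paragraph{Remark.}
The assumption $d\le D/2$ is nearly necessary for \eqref{energy}, because Lenz's
construction can be carried out on $V$ as soon as $D\ge2c+4$, that is, $d\ge D/2+2$.
A generic variety is smooth, by Bertini's theorem. Take a point $o\in V$ and two orthogonal
$(c+2)$-flats through $o$, both transversal to $V$ at $o$. Near $o$, each of them meets $V$
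in a smooth surface, and a small sphere about $o$ cuts this surface in a curve. All the
distances between the two curves are equal. Placing $n/2$ points on each curve gives
$\Omega(n^4)$ quadruples.

\end{document}
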